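\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ty}{\hat t_{y\pi}}

\title{Central-limit theorems for balanced sampling\\ on an arbitrary set of auxiliary variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The cube method draws unequal probability samples which are balanced on auxiliary variables. We ask whether normal confidence intervals can be justified when nothing is assumed about these variables, not even that they are few compared with the sample size. If the flight phase is run to its end, the answer is negative for every implementation. We show that it is positive for a damped flight phase, which respects the inclusion probabilities and attains the optimal worst-case balancing error. For this design we prove a Berry-Esseen inequality whose constant does not depend on the auxiliary variables. When the inclusion probabilities stay away from $0$ and $1$, we deduce design-based and model-assisted central-limit theorems for the Horvitz-Thompson estimator, together with a consistent variance estimator. The model allows for long-range dependence.
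\end{abstract}

\section{Introduction}

\noindent The cube method (Deville and Till\'e, 2004) extends pivotal sampling to any number $p$ of balancing variables. Its flight phase is a martingale which starts at the vector of inclusion probabilities, keeps the balancing equations satisfied, and ends with at most $p$ undecided units. A landing phase then settles these units. After proving central-limit theorems for ordered pivotal sampling, Chauvet (2015) left two questions open: to find consistent variance estimators, and to prove asymptotic normality for the cube method with an arbitrary set of auxiliary variables. The motivation was to combine spatial balance with balance on other variables (Grafstr\"om and Till\'e, 2013). If spatial balance is expressed through balancing equations, then $p$ is of the order of the sample size.

The results we know of concern few variables. Deville and Till\'e (2005) proposed a variance approximation, which they validated by simulations. Chauvet (2014) proved mean-square consistency for a fast implementation with bounded $p$. Davezies et al.\ (2024) obtained asymptotic normality for fixed $p$, under a linear model and an unproved conjecture. For the related Gram-Schmidt walk design, the central-limit theorems of Harshaw et al.\ (2024) and Chatterjee et al.\ (2023) need well-conditioned covariates, whose number is of smaller order than the number of units.

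Here $p$ may take any value between $1$ and the population size, and the auxiliary variables are unrestricted. In this generality, no implementation of the complete flight phase has a central-limit theorem, or is even consistent. We therefore study a variant in which the steps are short and the flight is stopped after a prescribed time. It keeps the worst-case bound on the balancing error of the cube method, and no consistent design can improve on this bound. We obtain the following results for it.
\begin{itemize}
\item A Berry-Esseen inequality holds in terms of a Lyapunov ratio of regression residuals, with a constant which is free of the auxiliary variables.
\item The variance can be consistently estimated without any model.
\item The studentized estimator is asymptotically normal unless a few residuals dominate. This proviso is met for any auxiliary variables under a linear model with dependent errors, and without a model for a mixture of spatial and global variables.
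\item If a few residuals do dominate, the distribution of the estimator can still be consistently estimated.
\end{itemize}

The main difficulty is to show that the conditional variance of the martingale concentrates, when no approximation of it is available. We do so through a Poincar\'e inequality for the design. Several ingredients are borrowed. The steps are taken in the ellipsoid of Dikin (1967), as in the random walk of Kannan and Narayanan (2012), and our Lemma~\ref{lem:der} is a form of the strong self-concordance studied by Laddha et al.\ (2020). Rounding walks which slow down near the boundary appear in Abbasi-Zadeh et al.\ (2018). Bansal (2019) showed that some slack in the constraints prevents large correlations. The passage from a gradient bound to a Poincar\'e inequality is the semigroup argument of Bakry and \'Emery (see Bakry et al., 2014), and its use for normal approximation is in the spirit of Chatterjee (2009).

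Section~\ref{sec:nota} fixes the notation. The algorithm and its finite-sample properties are given in Section~\ref{sec:alg}. Sections~\ref{sec:design} and~\ref{sec:model} contain the design-based and the model-assisted theorems. Section~\ref{sec:all} deals with dominant residuals, and Section~\ref{sec:conc} discusses the limits of the results. The longer proofs and the classical inequalities that we use are gathered in the Appendix.

\section{Notation} \label{sec:nota}

\noindent The population is $U=\{1,\ldots,N\}$. Unit $k$ has an inclusion probability $\pi_k\in(0,1)$, a vector $x_k\in\R^p$ of auxiliary variables and a value $y_k$ of the variable of interest. All these quantities may change with $N$, and limits are taken as $N\to\infty$. Put $\check x_k=x_k/\pi_k$ and $\check y_k=y_k/\pi_k$, and let $A$ be the $p\times N$ matrix with columns $\check x_k$. After deleting redundant variables, $A$ has rank $p$, with $1\le p\le N$.

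A sample $S$ is identified with its vector $I\in\{0,1\}^N$ of membership indicators. We write $\pi_{kl}=E(I_kI_l)$, and $\Delta$ for the covariance matrix of $I$. The Horvitz-Thompson (HT) estimator of $t_y=\sum_{k\in U}y_k$ is $\ty=\check y^\top I$. For $z\in\R^N$ we put $\sigma^2(z)=z^\top\Delta z$, so that $V(\ty)=\sigma^2(\check y)$. With $q(X)=X(1-X)$, the approximation of Deville and Till\'e (2005), in its simplest form, is
\[
V_{DT}=\min_{\beta\in\R^p}\sum_{k\in U}q(\pi_k)(\check y_k-\check x_k^\top\beta)^2 .
\]

The Euclidean norm is $|z|$, and $\|z\|_4$ and $\|z\|_\infty$ are the usual $\ell^4$ and $\ell^\infty$ norms. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. The sum of the $p$ largest $z_k^2$ is denoted by $\|z\|_{(p)}^2$. We have
\begin{equation}\label{top}
\sum_kc_kz_k^2\le\|z\|_{(p)}^2\le\sqrt p\,\|z\|_4^2
\qquad\text{if } 0\le c_k\le1 \text{ and } \sum_kc_k\le p .
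\end{equation}

A \emph{complete flight} is a martingale which starts at $\pi$, stays in the polytope $\{X\in[0,1]^N:AX=A\pi\}$ and ends at one of its vertices. A vertex has at most $p$ non-integer coordinates. If these are rounded independently, and if $y$ is a linear combination of the auxiliary variables, then
\begin{equation}\label{bench}
V(\ty)\le\tfrac14\|\check y\|_{(p)}^2 .
\end{equation}
This is our benchmark for the balancing error.

\section{The damped cube method} \label{sec:alg}

\noindent Let $\tau=1/(12N)$, let $m\ge1$ be a number of steps, and call $T=m\tau$ the duration of the flight. Start from $\pi(0)=\pi$. For $j=0,\ldots,m-1$:
\begin{enumerate}
\item Let $D_j=\diag\{q(\pi_k(j))\}$, and let $P_j$ be the orthogonal projector on the kernel of $AD_j$.
\item Draw a vector $v_j$ with independent coordinates, each uniform between $-1/(2\sqrt N)$ and $1/(2\sqrt N)$.
\item Put $w_j=P_jv_j$ and $\pi(j+1)=\pi(j)+D_jw_j$.
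\end{enumerate}
For the landing, draw the $I_k$ independently with probabilities $\pi_k(m)$.

Let $E_j$ denote the expectation given the flight up to $\pi(j)$. We have $|w_j|\le1/2$, $E_j(w_j)=0$ and $E_j(w_jw_j^\top)=\tau P_j$. With $X=\pi_k(j)$, $X'=\pi_k(j+1)$ and $w=w_{jk}$, a step reads
\begin{equation}\label{step}
X'=X\{1+(1-X)w\},\qquad 1-X'=(1-X)(1-Xw).
\end{equation}
It follows that $q(X')=q(X)/\rho$, where
\begin{equation}\label{rho}
1/\rho=\{1+(1-X)w\}(1-Xw)\in[1-|w|,1+|w|].
\end{equation}
Thus $\pi(j)$ is a martingale in $(0,1)^N$ with $A\pi(j)=A\pi$. The balancing equations hold exactly during the flight, and $E(I)=\pi$.

For $z\in\R^N$, define
\[
r_j(z)=P_jD_jz,\qquad L_j(z)=\sum_kz_k^2\,E\,q(\pi_k(j)).
\]
The vector $r_j(z)$ contains the weighted residuals in the regression of $z_k$ on $\check x_k$ with weights $q(\pi_k(j))^2$. It vanishes if $z$ is in the row space of $A$. Finally, let
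\[
K=e^T/\min_kq(\pi_k)\ \ge4 .
\]
We write $a\lesssim b$ if $a\le K^Cb$ for an absolute constant $C$.

\begin{prop}\label{prop:basic}
For $z\in\R^N$, $0\le i\le m$ and $a\ge1$, we have
\begin{align}
&\sigma^2(z)=\tau\sum_{j<m}E|r_j(z)|^2+L_m(z),\label{var}\\
&E\{z^\top(I-\pi(i))\}^2\le L_i(z)+T\|z\|_{(p)}^2/16,\label{tail}\\
&L_m(z)\ge|z|^2/K,\qquad \pi_{kl}\ge e^{-2T}\pi_k\pi_l,\label{low}\\
&E\,q(\pi_k(i))^{-a}\le q(\pi_k)^{-a}e^{C_ai\tau},\label{neg}
\end{align}
where $C_a$ depends on $a$ only. In particular, $\|\Delta\|\le1/4+T/16$.
\end{prop}

\begin{proof}
The increments of $z^\top\pi(j)$ are $r_j(z)^\top v_j$. By orthogonality, the left-hand side of (\ref{tail}) equals $\tau\sum_{i\le j<m}E|r_j(z)|^2+L_m(z)$, which gives (\ref{var}). Write $q_k=q(\pi_k(j))$. Then
\begin{equation}\label{dq}
E_j\,q(\pi_k(j+1))=q_k-\tau q_k^2P_{j,kk}.
\end{equation}
Since $\sum_k(1-P_{j,kk})=p$ and $q_k\le1/4$, we get from (\ref{top})
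\[
|r_j(z)|^2\le\sum_kz_k^2q_k^2\le\sum_kz_k^2q_k^2P_{j,kk}+\|z\|^2_{(p)}/16 .
\]
By (\ref{dq}), the last sum has expectation $\{L_j(z)-L_{j+1}(z)\}/\tau$, and (\ref{tail}) follows.

The right-hand side of (\ref{dq}) is at least $e^{-\tau}q_k$. By (\ref{step}), we also have $E_j\{\pi_k(j+1)\pi_l(j+1)\}\ge(1-\tau)\pi_k(j)\pi_l(j)$. These two facts give (\ref{low}). Lastly, as a function of $w\in[-1/2,1/2]$, $\rho^a$ equals $1$ at $0$ and has a second derivative bounded in terms of $a$. Hence $E_j(\rho^a)\le1+C_a\tau$, which proves (\ref{neg}).
\end{proof}

\begin{prop}\label{prop:bal}
For $0<\varepsilon<1$, we have
\begin{equation}\label{bal}
L_m(z)\le\frac{\|z\|_{(p)}^2}{4(1-\varepsilon)}+\frac14e^{-\varepsilon T/15}|z|^2 .
\end{equation}
If $T=\lambda\log(2N/p)$ with $\lambda\ge30$, then $L_m(z)\le c(\lambda)\|z\|^2_{(p)}/4$, where $c(\lambda)\le5/2$ and $c(\lambda)\to1$ as $\lambda\to\infty$.
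\end{prop}

\begin{proof}
We have $(\sqrt q)''=-q^{-3/2}/4$, and by (\ref{rho}) $q$ is at most $3q(X)/2$ between $X$ and $X'$. Taylor's formula gives
\[
E_j\sqrt{q(X')}\le\sqrt{q(X)}\,(1-\tau P_{j,kk}/15).
\]
With $T_k=\tau\sum_{j<m}P_{j,kk}$, we deduce that $E\{e^{T_k/15}\sqrt{q(\pi_k(m))}\}\le1/2$. As $q\le\sqrt q/2$, the units with $T_k\ge\varepsilon T$ contribute at most the second term of (\ref{bal}). The numbers $c_k=1-T_k/T$ lie in $[0,1]$, add up to $p$, and exceed $1-\varepsilon$ for the other units. By (\ref{top}), these units contribute at most the first term.

For the last statement, use $|z|^2\le(N/p)\|z\|_{(p)}^2$. We may then take $c(\lambda)=(1-\varepsilon)^{-1}+2^{-\varepsilon\lambda/15}$ for any $\varepsilon\in[15/\lambda,1)$.
\end{proof}

If $y$ is a linear combination of the auxiliary variables, then $V(\ty)=L_m(\check y)$. The damped cube method thus meets the benchmark (\ref{bench}) up to the factor $c(\lambda)$, for all $\pi$ and $A$. For a general $y$, let $e$ be the vector of residuals which attains $V_{DT}$. Since $r_j(\check y)=r_j(e)$, equations (\ref{var}) and (\ref{tail}) give
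\[
V(\ty)\le V_{DT}+T\|e\|_{(p)}^2/16+c(\lambda)\|\check y\|^2_{(p)}/4 .
\]

The next result shows that the flight must be stopped, and that the constant $1/4$ cannot be lowered. Fix an odd integer $b$. Let $h_1=(1,\ldots,1),h_2,\ldots,h_H$ be the rows of a Hadamard matrix of order $H$, and split $U$ into $H$ strata of size $b$. Take $\pi_k=1/2$ and $p=H-1$. For $k$ in stratum $i$, take $\check x_k=(h_{1i},\ldots,h_{pi})^\top$ and $\check y_k=h_{Hi}$.

\begin{prop}\label{prop:no}
In this population:
\begin{itemize}
\item[(i)] After any complete flight, $\ty$ takes at most $b+1$ values, and $|\ty-t_y|\ge N/(2b)$.
\item[(ii)] Under any design with these inclusion probabilities and $V(\ty)=o(N^2)$, the HT-estimator of one of the auxiliary variables has a variance of at least $\{1-o(1)\}p/4$.
\end{itemize}
\end{prop}

\begin{proof}
For $X\in[0,1]^N$, let $c_i$ be the sum of the $X_k-1/2$ over stratum $i$. The balancing equations mean that $c=\gamma h_H$ for some real $\gamma$. If $\gamma\notin\mathbb Z+1/2$, each of the $H>p$ strata contains a non-integer coordinate, and $X$ is not a vertex. At a vertex, the stratum totals are therefore integers. A stratum with one non-integer coordinate would contain two, and they could be moved in opposite directions. Hence every vertex is a sample, and $\ty-t_y=\gamma H$ with $\gamma\in\mathbb Z+1/2$ and $|\gamma|\le b/2$. This proves (i).

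For any sample we have $|c_i|\ge1/2$, so that $\sum_{s\le H}(h_s^\top c)^2=H|c|^2\ge H^2/4$. Taking expectations gives (ii).
\end{proof}

We come to the main tool. For a smooth function $F$ on $(0,1)^N$, let $\nabla F$ be the vector with coordinates $q(X_k)\,\partial F/\partial X_k$. For a function $G$ on $\{0,1\}^N$, let $\delta_kG$ be the value of $G$ at $I_k=1$ minus its value at $I_k=0$.

\begin{prop}\label{prop:poinc}
For any matrix $A$ and any $j\le m$, we have
\begin{align}
V\{F(\pi(j))\}&\le5Te^{14T}\,E|\nabla F(\pi(j))|^2,\label{P1}\\
V\{|r_j(z)|^2\}&\lesssim E\|r_j(z)\|_4^4,\label{P2}\\
V\{G(I)\}&\lesssim\sum_kE|\delta_kG(I)|^2,\label{P3}\\
E\{z^\top(I-\pi)\}^4&\lesssim|z|^4.\label{P4}
\end{align}
If $B$ is a symmetric matrix, $u\in\R^N$ and $Z=\diag(z)$, then
\begin{equation}\label{P5}
V\{(ZI)^\top B(ZI)+u^\top ZI\}\lesssim\|z\|_\infty^2\,(\|B\|\,|z|+|u|)^2 .
\end{equation}
\end{prop}

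The proof is in Appendix~\ref{app:poinc}.

\section{A design-based central-limit theorem} \label{sec:design}

\noindent In this section the $y_k$ are fixed. We begin with two inequalities which need no assumption. They involve the Lyapunov ratio
\[
\Lambda(z)=\frac1{|z|^2}\Big\{\|z\|_4^4+\tau\sum_{j<m}E\|r_j(z)\|_4^4\Big\}^{1/2}
\]
and the HT variance estimator $\hat V_{HT}=\sum_{k,l\in S}(\Delta_{kl}/\pi_{kl})\check y_k\check y_l$, which is unbiased by (\ref{low}).

\begin{theo}\label{theo:BE}
There is an absolute constant $C$ such that, under the damped cube method, for all $N$, $\pi$, $A$, $T$ and $y\ne0$,
\begin{align}
\sup_t\Big|\Pr\Big\{\frac{\ty-t_y}{\sqrt{V(\ty)}}\le t\Big\}-\Phi(t)\Big|&\le K^C\Lambda(\check y),\label{BE}\\
E\Big\{\frac{\hat V_{HT}}{V(\ty)}-1\Big\}^2&\le K^C\frac{\|\check y\|_\infty^2}{|\check y|^2},\label{VHT}
\end{align}
where $\Phi$ is the standard normal distribution function.
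\end{theo}

If $K$ is bounded, $|\check y|^2$ is of order $N$, and the values and the residuals have bounded mean fourth powers, then (\ref{BE}) is $O(N^{-1/2})$. This is the rate for independent sampling.

\begin{proof}
Write $z=\check y$ and $r_j=r_j(z)$, and scale so that $|z|=1$. Then $|r_j|\le1$ and $\Lambda(z)\ge\|z\|_4^2\ge N^{-1/2}$. Let $M_j=z^\top\{\pi(j)-\pi\}$. Fix $t$ and put $\varphi(a,u)=\Phi\{(t-a)/\sqrt u\}$.

We first treat the landing. Given the flight, $z^\top\{I-\pi(m)\}$ is a sum of independent centered variables, with variance $W=\sum_kz_k^2q(\pi_k(m))$. Their third absolute moments add up to at most $\sum_k|z_k|^3\le\|z\|_4^2$. By (\ref{low}) and (\ref{P1}),
\[
L:=E(W)\ge1/K,\qquad E|W-L|\lesssim\|z\|_4^2 .
\]
In particular $\Pr(W<L/2)\lesssim\|z\|_4^2$. When $W\ge L/2$, we apply the classical Berry-Esseen inequality conditionally, and use $|\partial_u\varphi|\le1/u$ to replace $W$ by $L$. This gives
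\begin{equation}\label{land}
|\Pr(\ty-t_y\le t)-E\varphi(M_m,L)|\lesssim\|z\|_4^2 .
\end{equation}

We now treat the flight. Let $u_j=L+\tau\sum_{j\le i<m}E|r_i|^2$, so that $u_m=L$ and $u_0=V(\ty)$. We have $\partial_u\varphi=\frac12\partial_a^2\varphi$, and $|\partial_a^i\varphi|\lesssim1$ for $i\le4$ and $u\ge1/K$. The increment $M_{j+1}-M_j=r_j^\top v_j$ is conditionally centered, with variance $\tau|r_j|^2$ and fourth moment at most $3\tau^2$. Expanding around $(M_j,u_{j+1})$, we obtain
\begin{align*}
E_j\varphi(M_{j+1},u_{j+1})&=\varphi(M_j,u_{j+1})+\tfrac\tau2|r_j|^2\,\partial_a^2\varphi(M_j,u_{j+1})+R_j,\\
\varphi(M_j,u_j)&=\varphi(M_j,u_{j+1})+\tfrac\tau2(E|r_j|^2)\,\partial_a^2\varphi(M_j,u_{j+1})+R'_j,
\end{align*}
with $|R_j|+|R_j'|\lesssim\tau^{3/2}$. We subtract, take expectations and sum over $j$:
\[
|E\varphi(M_m,L)-\varphi(0,u_0)|\lesssim\tau\sum_{j<m}\{V(|r_j|^2)\}^{1/2}+T\sqrt\tau\lesssim\Lambda(z).
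\]
The last step uses (\ref{P2}) and the Cauchy-Schwarz inequality. Together with (\ref{land}), this proves (\ref{BE}).

For (\ref{VHT}), let $\Omega_{kl}=\Delta_{kl}/\pi_{kl}$. We have
\[
\Omega_{kl}=\frac{\Delta_{kl}}{\pi_k\pi_l}-\frac{\Delta_{kl}^2}{\pi_k\pi_l\pi_{kl}} .
\]
The first matrix on the right has norm at most $K^2\|\Delta\|$. The second is symmetric, and by (\ref{low}) its absolute row sums are $\lesssim\sum_l\Delta_{kl}^2\le\|\Delta\|^2$. Hence $\|\Omega\|\lesssim1$. We conclude with (\ref{P5}) and $V(\ty)\ge1/K$.
\end{proof}

From now on, the duration is chosen as in Proposition~\ref{prop:bal}:
\begin{equation}\label{dur}
T=\lambda\log(2N/p),\qquad30\le\lambda\le30+\log\log N .
\end{equation}
For small $p$, the constant $K$ is then too large for Theorem~\ref{theo:BE} to be used directly. We shall apply it to the first
\[
m_0=\min\{m,\lceil\tau^{-1}(\log N)^{2/3}\rceil\}
\]
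steps, and show that the others are negligible. If $m_0=m$, we take $\hat V=\hat V_{HT}$. If $m_0<m$, we define $\hat V$ by the same formula, with the denominator $\pi_{kl}$ replaced by $\pi_k\pi_l$ for $k\ne l$. The matrix $\Delta$ does not involve $y$, and can be approximated by simulation as in Breidt and Chauvet (2011). We use four assumptions, in which $f$, $C_1$, $C_2$, $C_3$ and $\gamma\le1$ are positive constants.
\begin{itemize}
\item[H1:] $f\le\pi_k\le1-f$ for all $k\in U$.
\item[H2:] $\sum_{k\in U}y_k^4\le C_1N$.
\item[H3:] $V_{DT}\ge C_2N$.
\item[H4:] $\tau\sum_{j<m_0}E\|r_j(\check y)\|_4^4\le C_3N^{2-\gamma}$.
\end{itemize}
Assumption (H3) says that the auxiliary variables do not explain $y$ entirely. Under (H1) and (H2), the left-hand side of (H4) is always at most $N^{2+o(1)}$, since $\|r_j(\check y)\|_4\le|\check y|$. So (H4) only asks for some polynomial gain over this trivial bound.

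\begin{theo}\label{theo:clt}
Let the sample be drawn by the damped cube method with duration (\ref{dur}), for any $p$ and any auxiliary variables. Under (H1)-(H3), $\hat V/V(\ty)\to1$ in $L^1$. If (H4) also holds, then
\[
\frac{\ty-t_y}{\sqrt{V(\ty)}}\quad\text{and}\quad\frac{\ty-t_y}{\sqrt{\hat V}}
\]
converge in distribution to $\mathcal N(0,1)$.
\end{theo}

\begin{proof}
Write $z=\check y$. We have $\|z\|_4^4=O(N)$, and $|z|^2$ is of exact order $N$.

We first bound the variance from below. Let $u$ be the orthogonal projection of $z$ on the kernel of $A$, so that $|u|^2\ge4V_{DT}$. The vector $D_j^{-1}u$ is in the range of $P_j$, and its scalar product with $r_j(z)$ is $|u|^2$. Hence $E|r_j(z)|^2\,E|D_j^{-1}u|^2\ge|u|^4$. By (\ref{neg}), $E|D_j^{-1}u|^2=O(|u|^2)$ for $j\tau\le1$. Since $T>1$, equation (\ref{var}) yields $V(\ty)\ge cN$ for some $c>0$.

If $m_0=m$, then $K=N^{o(1)}$ and both statements follow from Theorem~\ref{theo:BE}. Arguing along subsequences, we may now suppose that $m_0<m$. Let $I'$ be a sample obtained by landing from $\pi(m_0)$, independently of $I$ given $\pi(m_0)$. It is drawn by a damped cube method whose constant $K$ is $N^{o(1)}$.

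Since $T>(\log N)^{2/3}$, (\ref{dur}) gives $\log(2N/p)\ge\sqrt{\log N}$ for large $N$. For any $u\in\R^N$, we have by (\ref{tail})
\[
E\sum_ku_k^2(I_k-I_k')^2=2L_{m_0}(u),\qquad E\{u^\top(I-I')\}^2\le2L_{m_0}(u)+\frac T{16}\|u\|_{(p)}^2 .
\]
We bound $L_{m_0}(u)$ by (\ref{bal}), with $\varepsilon=1/2$ and duration $m_0\tau\ge(\log N)^{2/3}$. We then use (\ref{top}) and $|u|^2\le\sqrt N\|u\|_4^2$. With $\eta=\exp(-\sqrt{\log N}/3)$, we obtain for large $N$
\begin{equation}\label{coup}
E\{u^\top(I-I')\}^2+E\sum_ku_k^2(I_k-I_k')^2+T^2\|u\|_{(p)}^2\le\eta\sqrt N\|u\|_4^2 .
\end{equation}
In particular, $z^\top(I-I')=o(\sqrt N)$ in $L^2$. Under (H4), $z^\top I'$ is asymptotically normal by Theorem~\ref{theo:BE}, and so is $z^\top I$.

It remains to study $\hat V$. We have $\hat V=G(I)=(ZI)^\top\Omega(ZI)$, where $Z=\diag(z)$ and now $\|\Omega\|=O(T)$. By (\ref{coup}),
\[
E|G(I)-G(I')|\le2\|\Omega\|\,|z|\,E|Z(I-I')|=O(TN\sqrt\eta)=o(N).
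\]
By (\ref{P5}), $V\{G(I')\}\le N^{3/2+o(1)}$. Hence $\hat V-E(\hat V)=o(N)$ in $L^1$. The bias satisfies
\[
|E(\hat V)-V(\ty)|=\Big|\sum_{k\ne l}\frac{\Delta_{kl}^2}{\pi_k\pi_l}z_kz_l\Big|\le f^{-2}\sum_kz_k^2\sum_{l\ne k}\Delta_{kl}^2 .
\]
For $k\ne l$ we have $\Delta_{kl}=\tau\sum_{j<m}E(D_jP_jD_j)_{kl}$, so that $\Delta_{kl}^2\le T\tau\sum_{j<m}E(P_{j,kl}^2)$. Also, $\sum_{l\ne k}P_{j,kl}^2\le1-P_{j,kk}$. By (\ref{top}), the bias is at most $f^{-2}T^2\|z\|_{(p)}^2$, which is $o(N)$ by (\ref{coup}).
\end{proof}

Under (H1)-(H4), the interval
\begin{equation}\label{ci}
\Big[\ty\pm\Phi^{-1}(1-\alpha)\sqrt{\hat V}\Big]
\end{equation}
therefore covers $t_y$ with a probability tending to $1-2\alpha$.

Assumption (H4) is automatic in a spatial setting. Suppose that the units are distinct points of a lattice $\mathbb Z^d$, with $d$ fixed, and that the rows of $A$ are split into a local block $A_1$ and a global block. Either block may be empty. Let $\mathcal G$ be the orthogonal complement of the row space of $A_1$ within the row space of $A$.

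\begin{prop}\label{prop:spat}
Let $R=N^{o(1)}$. Suppose that each row of $A_1$ is supported by a set of diameter at most $R$, and that the singular values of $A_1$ lie in $[1/R,1]$. Suppose that, for some constant $\gamma_0\in(0,1]$, we have $\|g\|_\infty^2\le N^{-\gamma_0}|g|^2$ for all $g\in\mathcal G$. Then (H1) and (H2) imply (H4) with $\gamma=\gamma_0/2$.
\end{prop}

The proof is in Appendix~\ref{app:spat}. The local variables may overlap, and their number may be proportional to $N$. The condition on $\mathcal G$ bounds the leverages of the global variables, and leaves room for a polynomial number of them.

Assumptions (H1)-(H4) also hold in the population of Proposition~\ref{prop:no}. Indeed $V_{DT}=N/4$. Write $q_k=q(\pi_k(j))$, let $s_i$ be the sum of the $q_k^2$ over stratum $i$, and let $\bar s$ be the harmonic mean of the $s_i$. A unit $k$ in stratum $i$ has the residual $\pm\bar sq_k/s_i$, which is at most $1/q_k$ in absolute value, and (H4) follows from (\ref{neg}). Theorem~\ref{theo:clt} is thus false for every implementation of the complete flight.

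\section{A model-assisted central-limit theorem} \label{sec:model}

\noindent We now let the $\pi_k$ and the $x_k$ be arbitrary fixed quantities, and suppose that
\begin{equation}\label{model}
y_k=x_k^\top\beta+\epsilon_k,\qquad k\in U,
\end{equation}
where the random vector $\epsilon$ is independent of the sampling algorithm. We replace (H4) by an assumption which does not involve the auxiliary variables.
\begin{itemize}
\item[H4b:] There is a positive semi-definite matrix $\Sigma$, with $\|\Sigma\|_F^2\le C_3N^{2-\gamma}$, such that $E(u^\top\epsilon)^4\le(u^\top\Sigma u)^2$ for all $u\in\R^N$.
\end{itemize}
Suppose for example that $\epsilon$ is a linear transform of independent centered variables with bounded kurtosis, as is any centered Gaussian vector. We may then take for $\Sigma$ a multiple of the covariance matrix, and (H4b) asks that the average squared covariance be $O(N^{-\gamma})$. On a lattice, the covariances may decay like an arbitrarily small power of the distance. No stationarity is needed.

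\begin{theo}\label{theo:model}
Let the sample be drawn by the damped cube method with duration (\ref{dur}), for any $p$ and any auxiliary variables. Suppose that (\ref{model}), (H1) and (H4b) hold, and that (H2) and (H3) hold with a probability tending to $1$. Then
\[
\sup_t\Big|\Pr\Big\{\frac{\ty-t_y}{\sqrt{\hat V}}\le t\ \Big|\ y_1,\ldots,y_N\Big\}-\Phi(t)\Big|\longrightarrow0
\]
in probability. In particular, the studentized estimator is asymptotically standard normal under the model and the design jointly.
\end{theo}

\begin{proof}
For a fixed $N\times N$ matrix $B$, we apply (H4b) to each row and get
\begin{equation}\label{rand}
E\|B\epsilon\|_4^4\le\sum_k(B\Sigma B^\top)_{kk}^2\le\|B\|^4\|\Sigma\|_F^2 .
\end{equation}
Under the model, $r_j(\check y)=B\epsilon$ with $B=P_jD_j\,\diag(1/\pi_k)$. This matrix is independent of $\epsilon$ and has norm at most $1/f$. The left-hand side of (H4) therefore has a model expectation of order at most $N^{2-\gamma}\log N$. By Markov's inequality, (H4) holds with the exponent $\gamma/2$ with a probability tending to $1$.

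Theorem~\ref{theo:clt} applies to every sequence of populations which satisfies (H1)-(H4) with given constants. Its conclusion is thus uniform over such populations, and the result follows.
\end{proof}

The interval (\ref{ci}) is hence valid for the population at hand, and the covariance of the errors need be neither modeled nor estimated.

\section{Inference with dominant residuals} \label{sec:all}

\noindent Assumption (H4) cannot be dropped from Theorem~\ref{theo:clt}. Take $\pi_k=1/2$, $p=1$, $A=(\sqrt N,1,\ldots,1)$ and $\check y=(0,1,\ldots,1)^\top$. Then (H1)-(H3) hold, so that $V(\ty)\ge cN$. By Proposition~\ref{prop:bal},
\[
\ty-t_y=-\sqrt N\{\pi_1(m)-1/2\}+O_P(1).
\]
The standardized error is asymptotically confined to a bounded interval, and has no normal limit.

Confidence intervals can nevertheless be built under (H1)-(H3) alone. We run the design again on the values $\tilde y_k=I_k\check y_k/\pi_k$, which are known for all units once the sample is observed. This adds a Gaussian noise to the error, which we then remove. Let $I^*$ be an independent copy of $I$, let $E^*$ be the expectation over $I^*$, and put
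\[
\hat\psi(s)=E^*\exp\Big\{\frac{\mathrm is\,\tilde y^\top(I^*-\pi)}{\sqrt N}\Big\}\,\exp\Big\{\frac{s^2(\tilde y^\top\Delta\tilde y-\hat V)}{2N}\Big\}.
\]
Let $\hat F$ be a distribution function whose characteristic function $\phi$ minimizes $\int\min(1,|\phi-\hat\psi|)e^{-|s|}ds$, up to $1/N$. Let $F_N$ be the distribution function of $(\ty-t_y)/\sqrt N$, and $\psi$ its characteristic function.

\begin{theo}\label{theo:all}
Let the sample be drawn by the damped cube method with duration (\ref{dur}) and bounded $\lambda$, for any $p$ and any auxiliary variables. Under (H1)-(H3), the L\'evy distance between $\hat F$ and $F_N$ tends to $0$ in probability. Consequently, for any $\varepsilon>0$, the interval
\[
\big[\ty-\sqrt N\{\hat F^{-1}(1-\alpha)+\varepsilon\},\ \ty-\sqrt N\{\hat F^{-1}(\alpha)-\varepsilon\}\big]
\]
has an asymptotic coverage of at least $1-2\alpha$.
\end{theo}

\begin{proof}
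Put $z=\check y/\sqrt N$, $a_k=z_k/\pi_k$, $Z=\diag(a)$, $Y=I-\pi$ and $Y^*=I^*-\pi$. Then $\tilde y/\sqrt N=ZI=z+ZY$. Also, $|a|$ is of exact order $1$ and $\|a\|_4^4=O(1/N)$. Since $T\sqrt{p/N}$ is bounded, (\ref{top}) and (\ref{tail}) show that $\sigma^2(u)$ is bounded, uniformly over the vectors $u$ with $|u_k|\le|a_k|$.

Fix $s$, and let $\chi(u)=E\exp(\mathrm isu^\top Y)$ and $\mu=E\sigma^2(ZY)$. We claim that, in probability,
\begin{equation}\label{claim}
\chi(ZI)-\psi(s)e^{-s^2\mu/2}\to0,\qquad\sigma^2(ZI)-\sigma^2(z)-\mu\to0 .
\end{equation}
All terms in (\ref{claim}) are second moments or characteristic functions, possibly conditional on $I$, of $z^\top Y^*$, of $(ZY)^\top Y^*$ or of their sum. These variables are bounded in $L^2$. If $m_0<m$, replace $I$ and $I^*$ by the samples obtained by landing at step $m_0$. By (\ref{coup}) and the bound on $\|\Delta\|$, this changes the variables by $o(1)$ in $L^2$. In proving (\ref{claim}), we may therefore suppose that $m=m_0$, so that $K=N^{o(1)}$.

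The variable $\sigma^2(ZI)$ has expectation $\sigma^2(z)+\mu$, and its variance tends to $0$ by (\ref{P5}). This is the second part of (\ref{claim}). In the same way, $\sigma^2(ZY^*)-\mu\to0$ in $L^2$.

The derivative of $\chi$ along any unit vector is at most $|s|\,\|\Delta\|^{1/2}$ in modulus, and $|\partial_k^2\chi|\le s^2$. For $G(I)=\chi(ZI)$, we have $|\delta_kG|\le|a_k|\,|\partial_k\chi(ZI)|+s^2a_k^2$. By (\ref{P3}), $V\{\chi(ZI)\}\le N^{o(1)}\|a\|_\infty^2\to0$. Exchanging the expectations over $I$ and $I^*$, we get
\[
E\chi(ZI)=E^*\{\exp(\mathrm isz^\top Y^*)\,\chi(ZY^*)\}.
\]
By (\ref{P4}), the vector $ZY^*$ satisfies the moment inequality in (H4b) with $\Sigma=K^CZ^2$. Moreover, $|ZY^*|\ge f|a|$. From (\ref{rand}) we obtain $E^*\Lambda(ZY^*)^2\le N^{-1+o(1)}$. Theorem~\ref{theo:BE}, applied conditionally on $I^*$, then gives
\[
\chi(ZY^*)-\exp\{-s^2\sigma^2(ZY^*)/2\}\to0
\]
in probability. Hence $E\chi(ZI)-\psi(s)e^{-s^2\mu/2}\to0$, and (\ref{claim}) is proved.

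By Theorem~\ref{theo:clt}, $\hat V/N-\sigma^2(z)\to0$ in probability. As $\mu$ is bounded, (\ref{claim}) yields $\hat\psi(s)-\psi(s)\to0$ in probability for each $s$. The characteristic function of $\hat F$ thus approaches $\psi$ in the metric used to define $\hat F$. The sequence $F_N$ is tight. Any subsequence therefore has a further subsequence along which $F_N$ converges weakly and, almost surely, the characteristic function of $\hat F$ converges almost everywhere to that of the limit. The continuity theorem gives the first statement.

If the L\'evy distance is less than $\varepsilon'<\varepsilon$, the interval covers $t_y$ whenever $(\ty-t_y)/\sqrt N$ lies between $F_N^{-1}(\alpha+\varepsilon')$ and $F_N^{-1}(1-\alpha-\varepsilon')$. Letting $\varepsilon'\to0$ gives the second statement.
\end{proof}

\section{Conclusion} \label{sec:conc}

\noindent A sample can be balanced on an arbitrary set of auxiliary variables, with the optimal worst-case error, while keeping a central-limit theorem and a consistent variance estimator. The price is a change in the flight phase, and Proposition~\ref{prop:no} shows that some change is unavoidable.

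Three limits should be noted. First, our theorems do not cover the usual implementations, whose steps reach the boundary of the cube, even if they are stopped early. Second, the landing does not fix the sample size exactly. If $\pi_k$ is one of the auxiliary variables, the variance of the sample size is at most $c(\lambda)p/4$. Third, the constant in Theorem~\ref{theo:BE} is a power of $K$, which we have not optimized. That theorem tolerates slowly vanishing inclusion probabilities, but Theorems~\ref{theo:clt} to~\ref{theo:all} are proved under (H1). A Poincar\'e inequality which is uniform in the inclusion probabilities would be the natural way to reach all sampling fractions.

\section*{References}
\begingroup\parindent0pt\parskip5pt

Abbasi-Zadeh, S., Bansal, N., Guruganesh, G., Nikolov, A., Schwartz, R., and Singh, M. (2018). Sticky Brownian rounding and its applications to constraint satisfaction problems. arXiv:1812.07769.

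Bakry, D., Gentil, I., and Ledoux, M. (2014). \textit{Analysis and geometry of Markov diffusion operators}, Springer.

Bansal, N. (2019). On a generalization of iterated and randomized rounding. \textit{Proc. 51st ACM Symposium on Theory of Computing}. arXiv:1811.01597.

Boucheron, S., Lugosi, G., and Massart, P. (2013). \textit{Concentration inequalities}, Oxford University Press.

Breidt, F.J., and Chauvet, G. (2011). Improved variance estimation for balanced samples drawn via the cube method. \textit{J. Statist. Plann. Inference} \textbf{141} 479--487.

Chatterjee, Sabyasachi, Dey, P.S., and Goswami, S. (2023). Central limit theorem for Gram-Schmidt random walk design. arXiv:2305.12512.

Chatterjee, Sourav (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \textit{Probab. Theory Related Fields} \textbf{143} 1--40.

Chauvet, G. (2014). A note on the consistency of the Narain-Horvitz-Thompson estimator. arXiv:1412.2887.

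Chauvet, G. (2015). Martingale central-limit theorems for pivotal sampling. arXiv:1510.08895.

Davezies, L., Hollard, G., and Vergara Merino, P. (2024). Revisiting randomization with the cube method. arXiv:2407.13613.

Demko, S., Moss, W.F., and Smith, P.W. (1984). Decay rates for inverses of band matrices. \textit{Math. Comp.} \textbf{43} 491--499.

Deville, J-C., and Till\'e, Y. (2004). Efficient balanced sampling: the cube method. \textit{Biometrika} \textbf{91} 893--912.

Deville, J-C., and Till\'e, Y. (2005). Variance approximation under balanced sampling. \textit{J. Statist. Plann. Inference} \textbf{128} 569--591.

Dikin, I.I. (1967). Iterative solution of problems of linear and quadratic programming. \textit{Soviet Math. Dokl.} \textbf{8} 674--675.

Feller, W. (1971). \textit{An introduction to probability theory and its applications}, Vol.~II, Wiley.

Grafstr\"om, A., and Till\'e, Y. (2013). Doubly balanced spatial sampling with spreading and restitution of auxiliary totals. \textit{Environmetrics} \textbf{24} 120--131.

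Harshaw, C., S\"avje, F., Spielman, D.A., and Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram-Schmidt walk design. \textit{J. Amer. Statist. Assoc.} \textbf{119} 2934--2946.

Kannan, R., and Narayanan, H. (2012). Random walks on polytopes and an affine interior point method for linear programming. \textit{Math. Oper. Res.} \textbf{37} 1--20.

Laddha, A., Lee, Y.T., and Vempala, S. (2020). Strong self-concordance and sampling. \textit{Proc. 52nd ACM Symposium on Theory of Computing}.
\par\endgroup

\appendix

\section{Proof of Proposition \ref{prop:poinc}} \label{app:poinc}

We use the coordinates $\theta_k=\log\{X_k/(1-X_k)\}$, in which $\nabla$ is the ordinary gradient. Let $D=\diag\{q(X_k)\}$, let $P$ be the orthogonal projector on the kernel of $AD$, and let $r=PDz$. A dot denotes the derivative with respect to $\theta$ in a direction $h\in\R^N$. The flight stays in a compact set of values of $\theta$, so that we may differentiate under the expectations.

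\begin{lemma}\label{lem:der}
We have $\|\dot P\|_F\le|h|$ and $\big|\nabla|r|^2\big|^2\le4\|r\|_4^4$.
\end{lemma}

\begin{proof}
We have $\dot D=JD$, where $J=\diag\{(1-2X_k)h_k\}$ satisfies $\|J\|_F\le|h|$. Differentiating $\Id-P=DA^\top(AD^2A^\top)^{-1}AD$ gives
\[
\dot P=-PJ(\Id-P)-(\Id-P)JP .
\]
These are, up to sign, the two off-diagonal blocks of $J$ in the orthogonal decomposition defined by $P$. Hence $\|\dot P\|_F\le\|J\|_F$. The derivative of $|r|^2=z^\top DPDz$ is
\[
2(Dz)^\top Jr-2r^\top J(Dz-r)=2\sum_k(1-2X_k)r_k^2h_k,
\]
which gives the second bound.
\end{proof}

By (\ref{step}), one step of the flight maps $\theta$ to $\Psi(\theta,v)$, where $w=Pv$ and
\[
\Psi_k(\theta,v)=\theta_k+\log\{1+(1-X_k)w_k\}-\log(1-X_kw_k).
\]

\begin{lemma}\label{lem:jac}
We have $\|\partial\Psi/\partial v\|\le2$ and $E|\dot\Psi|^2\le(1+14\tau)|h|^2$, where the expectation is over $v$.
\end{lemma}

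\begin{proof}
Define $\rho_k$ by (\ref{rho}). As $|w_k|\le1/2$, we have $0<\rho_k\le2$ and $|\rho_k-1|\le2|w_k|$. Direct differentiation gives $\partial\Psi/\partial v=\diag(\rho_k)P$, and
\[
\dot\Psi_k=h_k+\xi_k,\qquad\xi_k=\rho_k\{q(X_k)w_k^2h_k+\dot w_k\},\qquad\dot w=\dot Pv .
\]
We have $E(w_k^2)\le\tau$, $E(w_k^4)\le\tau/4$ and $E(\dot w)=0$. By Lemma~\ref{lem:der}, $E|\dot w|^2=\tau\|\dot P\|_F^2\le\tau|h|^2$. Therefore
\begin{align*}
E(h^\top\xi)&=\sum_kh_k^2q(X_k)E(\rho_kw_k^2)+\sum_kh_kE\{(\rho_k-1)\dot w_k\}\le\tfrac12\tau|h|^2+2\tau|h|^2,\\
E|\xi|^2&\le8\Big\{\sum_kq(X_k)^2h_k^2E(w_k^4)+E|\dot w|^2\Big\}\le9\tau|h|^2 .
\end{align*}
The result follows from $|\dot\Psi|^2=|h|^2+2h^\top\xi+|\xi|^2$.
\end{proof}

Let $\mathcal QF(\theta)=EF\{\Psi(\theta,v)\}$ be the transition operator of the flight. We have $h^\top\nabla\mathcal QF=E\{\nabla F(\Psi)^\top\dot\Psi\}$ for every $h$. By Lemma~\ref{lem:jac} and the Cauchy-Schwarz inequality,
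\begin{equation}\label{grad}
|\nabla\mathcal QF|^2\le(1+14\tau)\,\mathcal Q|\nabla F|^2 .
\end{equation}
The coordinates of $v$ are uniform on an interval of squared length $12\tau$. Proposition~\ref{prop:class}(iii) and Lemma~\ref{lem:jac} give
\begin{equation}\label{one}
\mathcal Q(F^2)-(\mathcal QF)^2\le5\tau\,\mathcal Q|\nabla F|^2 .
\end{equation}
Put $F_i=\mathcal Q^iF$. By a telescoping sum, and then by (\ref{one}) and (\ref{grad}),
\begin{align*}
\mathcal Q^j(F^2)-(\mathcal Q^jF)^2&=\sum_{i<j}\mathcal Q^{j-i-1}\{\mathcal Q(F_i^2)-(\mathcal QF_i)^2\}\\
&\le5\tau\sum_{i<j}\mathcal Q^{j-i}|\nabla F_i|^2\ \le\ 5Te^{14T}\mathcal Q^j|\nabla F|^2 .
\end{align*}
This is (\ref{P1}). With Lemma~\ref{lem:der}, it gives (\ref{P2}).

For (\ref{P3}), let $F(X)$ be the expectation of $G$ under independent sampling with probabilities $X$. Then $\partial F/\partial X_k$ is the expectation of $\delta_kG$ under the same sampling. We write
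\[
V\{G(I)\}=E\,V\{G(I)\mid\pi(m)\}+V\{F(\pi(m))\}.
\]
The first term is bounded by Proposition~\ref{prop:class}(ii), and the second by (\ref{P1}) and Jensen's inequality. For complex $G$, we treat the real and imaginary parts separately.

If $G=\{z^\top(I-\pi)\}^2$, then $|\delta_kG|\le|z_k|\{2|z^\top(I-\pi)|+|z_k|\}$. Since $\|\Delta\|\lesssim1$, we obtain $V(G)\lesssim|z|^4$ and $E(G)\lesssim|z|^2$, which gives (\ref{P4}). Finally, for the function in (\ref{P5}),
\[
\delta_kG=z_k\{2(BZI)_k+(1-2I_k)B_{kk}z_k+u_k\}.
\]
Hence $\sum_k(\delta_kG)^2\le\|z\|_\infty^2(3\|B\|\,|z|+|u|)^2$, and (\ref{P5}) follows from (\ref{P3}). \qed

\section{Proof of Proposition \ref{prop:spat}} \label{app:spat}

Write $z=\check y$. Fix a small $\varepsilon>0$ and a step $j<m_0$. By (\ref{neg}) with $a=3/\varepsilon$, the event $\min_kq(\pi_k(j))<N^{-\varepsilon}$ has probability at most $N^{-2+o(1)}$. On this event we use $\|r_j(z)\|_4^4\le|z|^4=O(N^2)$. We now work outside it.

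The singular values of $B=D_jA_1^\top$ lie in $[N^{-\varepsilon}/R,1]$. Let $P'$ be the orthogonal projector on the kernel of $B^\top$. We approximate it by a polynomial, as in Demko et al.\ (1984). For $\ell=\lceil R^2N^{2\varepsilon}\log N\rceil$, we have
\[
\|P'-(\Id-BB^\top)^\ell\|\le1/N .
\]
The entries of $BB^\top$ vanish for units at a distance greater than $R$. Each row of $(\Id-BB^\top)^\ell$ thus has at most $(2\ell R+1)^d$ non-zero entries, and its Euclidean norm is at most $1$. The absolute row sums of $P'$ are therefore bounded by $\kappa=N^{d\varepsilon+o(1)}$. As $P'$ is symmetric, it follows that $\|P'D_jz\|_4\le\kappa\|z\|_4$.

We have $P_j=P'-P''$, where $P''$ is the orthogonal projector on $P'D_j\mathcal G$. For $g\in\mathcal G$,
\[
|P'D_jg|=\min_\beta|D_j(g-A_1^\top\beta)|\ge N^{-\varepsilon}|g|,\qquad\|P'D_jg\|_\infty\le\kappa N^{-\gamma_0/2}|g| .
\]
Every $u$ in the range of $P''$ thus satisfies $\|u\|_4^4\le\|u\|_\infty^2|u|^2\le\kappa^2N^{2\varepsilon-\gamma_0}|u|^4$. Altogether, uniformly in $j<m_0$,
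\[
E\|r_j(z)\|_4^4\le N^{o(1)}\big\{N^{1+4d\varepsilon}+N^{2-\gamma_0+(2d+2)\varepsilon}\big\}.
\]
Since $m_0\tau=N^{o(1)}$, (H4) follows with $\gamma=\gamma_0/2$ when $\varepsilon$ is small enough. \qed

\section{Three classical inequalities}

\begin{prop}[Feller, 1971; Boucheron et al., 2013; Bakry et al., 2014]\label{prop:class}
\
\begin{itemize}
\item[(i)] (Berry-Esseen) Let $\xi_1,\ldots,\xi_N$ be independent and centered, with $\sum_kE(\xi_k^2)=W>0$. Then
\[
\sup_t\Big|\Pr\Big(\sum_k\xi_k\le t\Big)-\Phi(t/\sqrt W)\Big|\le6W^{-3/2}\sum_kE|\xi_k|^3 .
\]
\item[(ii)] (Efron-Stein) If the $I_k$ are independent Bernoulli variables with means $X_k$, then $V\{G(I)\}\le\sum_kq(X_k)E|\delta_kG(I)|^2$.
\item[(iii)] (Poincar\'e-Wirtinger) If $v$ has independent coordinates, each uniform on an interval of length $b$, and if $F$ is smooth, then
\[
V\{F(v)\}\le(b/3.14)^2\sum_kE(\partial F/\partial v_k)^2 .
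\]
\end{itemize}
\end{prop}

\end{document}
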